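\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath}

\newcommand{\w}{\dot{w}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\SL}{{\mathcal S}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Katsylo theorem for sheets of spherical conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carnovale and Esposito: in a connected reductive group in good characteristic, a sheet or a Lusztig stratum through a spherical conjugacy class has a geometric quotient, obtained by dividing an explicit closed piece of a Bruhat cell by a finite abelian $2$-group. No transversality theorem is needed. For sheets the whole argument is free of case analysis and rests on general facts about reductive groups. We also show that in characteristic $2$ the slice and the finite group have to be regarded as schemes.
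\end{abstract}

\section{Introduction}

Katsylo \cite{katsylo} constructed the geometric quotient of a sheet in a complex reductive Lie algebra by cutting the sheet with a Slodowy slice and dividing by a finite group. Im Hof \cite{imhof} later gave an algebraic proof, and the case of $GL_N$ in positive characteristic is treated in \cite{ATW}. For conjugacy classes in a reductive group $G$ in good characteristic, Carnovale and Esposito \cite{CE} obtained the corresponding result when $S$ is a sheet, or a stratum in the sense of Lusztig \cite{lusztig}, containing a spherical class. Their theorem reads $S/G\simeq(S\cap\SL_w)/\Gamma_w$. Here $BwB$ is the Bruhat cell meeting $S$ densely, $\SL_w$ is an explicit closed subset of this cell, and $\Gamma_w$ is the $4$-torsion of a torus. Orbit spaces of arbitrary sheets in complex groups are studied by other means in \cite{CE2}.

The proof in \cite{CE} changes the Borel subgroup in order to compare $\SL_w$ with Sevostyanov's slice \cite{sevostyanov}. It then deduces from his transversality theorem that $G\times(S\cap\SL_w)\to S$ is smooth, and descends the quotient map along this morphism. The comparison of the slices and the determination of the fibres use the analysis of the dense $B$-orbit in \cite[Section 4]{mathZ}. Two further results serve as background: the dimension formula for spherical classes \cite{ccc,mathZ,lu,costantini}, and the constancy of $w$ along $S$ \cite{MRL}. In positive characteristic the proof of the latter goes through the classification of spherical classes.

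Our aim is a direct proof. The set $S\cap BwB$ is open in $S$ and meets every class of $S$, so the quotient map need only be constructed there. On this open set one conjugates into $\SL_w$ by reading off the Bruhat decomposition and extracting a fourth root in a torus, and $\Gamma_w$ is the ambiguity of that root. The model for this step is the local structure theorem of Brion, Luna and Vust \cite{BLV}. The subgroup of $B$ used in the process already has a dense orbit in each class, and this identifies the fibres. The argument occupies Section \ref{sec:cell}. Given the two background results, it proves the theorem with no input from \cite{sevostyanov} and no analysis of centralizers in $B$.

In Section \ref{sec:spherical} we give short uniform proofs of the two background results for sheets, so that no difficulty is left inside a reference. Apart from standard structure theory they use the theorems of Rosenlicht and Haboush. Two specialized facts are quoted, only to recover the remaining formulations in \cite{CE}. One is the description of spherical strata in \cite{MRL}, which is needed even to define $w$ for a stratum. The other is a property of $w$ from \cite{clt}, used to restate the result in terms of Sevostyanov's slice. The type-by-type study of smoothness in \cite[Section 4]{CE} is a separate result, which we do not revisit.

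\section{Notation}\label{sec:notation}

Throughout, $k$ is an algebraically closed field and $G$ is a connected reductive group over $k$. The characteristic $p$ of $k$ is zero or good for $G$. We fix a maximal torus $T$ and any pair of opposite Borel subgroups $B=TU$ and $TU^-$. They determine the roots $\Phi$, the simple roots $\Delta$, the root subgroups $X_\beta$, and the Weyl group $W$ with its length $\ell$, Bruhat order $\leq$ and longest element $w_0$. We write $\w$ for an arbitrary representative of $w\in W$. A subset $\Pi\subset\Delta$ gives a root subsystem $\Phi_\Pi$, a subgroup $W_\Pi$ with longest element $w_\Pi$, and a parabolic subgroup $P_\Pi\supset B$ with Levi factor $L_\Pi\supset T$.

We put $g\cdot x=gxg^{-1}$. A conjugacy class is \emph{spherical} if it contains a dense $B$-orbit. The union $G_{(m)}$ of the classes of dimension $m$ is locally closed, and its irreducible components are the \emph{sheets}. If $S$ is closed in $G_{(m)}$ and $G$-stable, then $\overline S\setminus S$ consists of classes of dimension less than $m$, by semicontinuity. For a class or a sheet $X$, let $w_X\in W$ be the element for which $X\cap Bw_XB$ is open and dense in $X$. If $X$ meets $BvB$, then $v\leq w_X$.

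About the \emph{strata} of \cite{lusztig} we need only the following \cite[Theorems 2.1 and 5.8(1)]{MRL}. A stratum is a union of sheets lying in a single $G_{(m)}$. If a stratum $S$ contains a spherical class, then all classes $\OO\subset S$ are spherical and have the same $w_\OO$, which is denoted by $w_S$. (The last assertion is stated there for simple groups. It extends to $G$ because strata, sphericity and $w_\OO$ are determined by the images in the simple factors of the adjoint group.)

Let $w\in W$ satisfy $w^2=1$. We denote by $T^w$ the kernel and by $A_w$ the image of the endomorphism $t\mapsto w(t)t^{-1}$ of $T$. Thus $A_w$, called $(T_w)^\circ$ in \cite{CE}, is the largest subtorus inverted by $w$, and $T=A_w(T^w)^\circ$. We set
\begin{gather*}
U^w=U\cap\w^{-1}U^-\w,\qquad \SL_w=\w T^wU^w,\\
\Gamma_w=\{a\in A_w\mid a^2\in T^w\}=\{a\in A_w\mid a^4=1\},\\
d(w)=\ell(w)+\rk(1-w)=\dim U^w+\dim A_w .
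\end{gather*}

Sheets and strata carry their reduced structure. The groups $T^w$ and $\Gamma_w$ and the intersection $S\cap\SL_w$ are taken as schemes. For $p\neq2$ the first two are reduced and we will see that the third is too, so the convention matters only for $p=2$, where it is unavoidable (Remark \ref{rem:two}).

If a finite group scheme $\Gamma$ acts on an affine scheme $\Sigma$ of finite type over $k$, then $\Sigma\to\Sigma/\Gamma={\rm Spec}\,k[\Sigma]^\Gamma$ is finite and surjective, and its fibres on $k$-points are the orbits \cite[\S12]{mumford}. A \emph{geometric quotient} of a $G$-variety $S$ is a surjective morphism $S\to Q$ whose fibres are the orbits, such that $Q$ has the quotient topology and its structure sheaf is the sheaf of invariant functions.

\section{Conjugacy classes and their dense Bruhat cell}\label{sec:cell}

The purpose of this section is to construct the quotient under a hypothesis on dimensions. We begin with a lemma which does not require sphericity. Its first part is known \cite{mathZ,clt}, and conjugation by a simple reflection is used as in \cite{EG}. The proof of the second part combines the length argument of \cite[Lemma 3.5]{CE} with the treatment of $w=1$ in \cite[Lemma 2.7]{clt}.

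\begin{lemma}\label{lem:shape}
Let $X$ be a class or a sheet, $w=w_X$ and $\Pi=\{\alpha\in\Delta\mid w\alpha=\alpha\}$. Then:
\begin{enumerate}
\item $w=w_0w_\Pi$, $w^2=1$, and $U^w$ is the unipotent radical of $P_\Pi$;
\item $\emptyset\neq X\cap\w P_\Pi\subset\w TU^w$.
\end{enumerate}
\end{lemma}
\pf 1. Let $\alpha\in\Delta$ satisfy $w\alpha>0$ and let $s=s_\alpha$, so that $\ell(ws)=\ell(w)+1$. For $x\in X\cap BwB$ we have
$$\dot s\cdot x\in BsB\,BwsB\subset BwsB\cup BswsB .$$
As $ws\not\leq w$, we get $sws\leq w$. But $\ell(sws)\geq\ell(w)$, so $sws=w$ and $w\alpha=\alpha$.

Hence, for $\alpha\in\Delta\setminus\Pi$, the root $w\alpha$ is negative. It is not in $\Phi_\Pi$, which $w$ fixes pointwise, so $ww_\Pi\alpha\in w\alpha+{\mathbb Z}\Pi$ is negative too. For $\alpha\in\Pi$ we have $ww_\Pi\alpha=w_\Pi\alpha<0$. Therefore $ww_\Pi=w_0$. Since $w$ commutes with $W_\Pi$, squaring gives $w^2=1$. Finally, the positive roots made negative by $w_0w_\Pi$ are those outside $\Phi_\Pi$.

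2. Every element of $BwB$ is $B$-conjugate into $\w B$, so the intersection is not empty. Let $x=\w ln\in X$ with $l\in L_\Pi$ and $n\in U^w$, and let $\sigma\in W_\Pi$ be such that $l\in B\sigma B$. Then $\ell(w\sigma)=\ell(w)+\ell(\sigma)$, so $x\in Bw\sigma B$. This forces $\sigma=1$, that is, $l\in B$. The same reasoning applies to $\w_\Pi\cdot x\in\w T(\w_\Pi\cdot l)U^w$ and gives $\w_\Pi\cdot l\in B$. So $l$ lies in two opposite Borel subgroups of $L_\Pi$ containing $T$, and $l\in T$.\epf

For $w$ and $\Pi$ as in Lemma \ref{lem:shape} we abbreviate $P=P_\Pi$, $L=L_\Pi$, $N=U^w$ and $A=A_w$. The element $\w$ normalizes $L$ and $U\cap L$, and it exchanges $N$ with the opposite unipotent radical $N^-$. Thus $\Omega=N\w P=\w N^-P$ is a translate of the big cell. It is open in $G$, and
\begin{equation}\label{eq:cell}
N\times\w P\longrightarrow\Omega,\qquad(n,y)\mapsto n\cdot y,
\end{equation}
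is an isomorphism, with inverse $n\w g\mapsto(n,\w gn)$.

Define $\chi\colon\w TN\to A$ by $\chi(\w tn)=w(t)t^{-1}$. For $a\in A$ we have $a\cdot(\w tn)=\w a^{-2}t\,(a\cdot n)$. Hence
\begin{equation}\label{eq:chi}
\chi(a\cdot y)=a^4\chi(y)\qquad\text{and}\qquad\chi^{-1}(1)=\SL_w .
\end{equation}

The inequality in the next lemma is obtained as in \cite[Theorem 5]{ccc}.

\begin{lemma}\label{lem:orbit}
Let $w$ be as in Lemma \ref{lem:shape} and let $\OO$ be any class meeting $\w TN$. Then $\dim\OO\geq d(w)$. If equality holds, then $\OO$ is spherical and the points of $\OO\cap\SL_w$ form exactly one $\Gamma_w$-orbit.
\end{lemma}
\pf Suppose that $y,y'\in\w TN$ and $y'=na\cdot y$ with $n\in N$ and $a\in A$. Then $n=1$ by \eqref{eq:cell}, and $\chi(y')=a^4\chi(y)$ by \eqref{eq:chi}. In particular $y$ has finite stabilizer in the subgroup $NA$ of $B$, so $\dim NA\cdot y=d(w)$. This gives the inequality.

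If $\dim\OO=d(w)$, then every point of $\OO\cap\w TN$ has an open $NA$-orbit in the irreducible variety $\OO$. So $\OO$ is spherical and any two such points are $NA$-conjugate. If both lie in $\SL_w$, the conjugating element is in $\Gamma_w$ by the first paragraph. By \eqref{eq:chi}, the set $\OO\cap\SL_w$ is $\Gamma_w$-stable, and it is not empty because every element of $A$ is a fourth power.\epf

\begin{proposition}\label{prop:quotient}
Let $w$ be as in Lemma \ref{lem:shape}. Let $S$ be a closed $G$-stable subvariety of $G_{(d(w))}$, possibly reducible, with $w_\OO=w$ for every class $\OO\subset S$. Then $\Sigma=S\cap\SL_w$ is closed in $G$, and reduced if $p\neq2$. The map $q\colon\Sigma\to\Sigma/\Gamma_w$ extends to a geometric quotient $\pi\colon S\to\Sigma/\Gamma_w$.
\end{proposition}
\pf Let $Y$ be the scheme $S\cap\w P$. Since $S$ is $N$-stable, \eqref{eq:cell} restricts to an isomorphism of $N\times Y$ with the open subset $S\cap\Omega$ of $S$. So $Y$ is reduced, and by Lemma \ref{lem:shape} it is a subvariety of $\w TN$. By Lemma \ref{lem:orbit} the classes in $\overline S\setminus S$ are too small to meet $\w TN$. Hence $Y$ and $\Sigma=Y\cap\chi^{-1}(1)$ are closed in $G$.

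By \eqref{eq:chi}, the assignment $(a,x)\mapsto(a,a\cdot x)$ is an isomorphism
$$A\times\Sigma\simeq\{(a,y)\in A\times Y\mid a^4=\chi(y)\}.$$
In other words, the action map $A\times\Sigma\to Y$ is the pull-back along $\chi$ of the fourth power map $A\to A$. It is therefore a $\Gamma_w$-torsor, where $\gamma$ acts by $(a,x)\mapsto(a\gamma^{-1},\gamma\cdot x)$. If $p\neq2$ it is \'etale, so $\Sigma$ is reduced. In all cases the invariant morphism $(a,x)\mapsto q(x)$ descends to a morphism $\pi_Y\colon Y\to\Sigma/\Gamma_w$ with $\pi_Y(a\cdot x)=q(x)$.

By Lemmas \ref{lem:shape} and \ref{lem:orbit}, each class of $S$ meets $\Sigma$ in exactly one $\Gamma_w$-orbit. So $\pi(x)=q(G\cdot x\cap\Sigma)$ defines a surjective map whose fibres are the classes. On $S\cap\Omega\simeq N\times Y$ it is the morphism $(n,y)\mapsto\pi_Y(y)$. Since $\pi$ is $G$-invariant and the conjugates of $S\cap\Omega$ form an open cover of $S$, it is a morphism. Its restriction to $\Sigma$ is $q$.

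The rest is formal, as in \cite[Lemma 3.2]{CE}. If $\pi^{-1}(V)$ is open, so is $q^{-1}(V)$, and hence so is $V$. A $G$-invariant regular function $f$ on $\pi^{-1}(V)$ restricts to a $\Gamma_w$-invariant function on $q^{-1}(V)$, which is $\bar f\circ q$ for a unique regular function $\bar f$ on $V$. Then $f=\bar f\circ\pi$, because both sides are $G$-invariant and they agree on $q^{-1}(V)$.\epf

\section{Quotients of sheets of spherical classes}\label{sec:spherical}

It remains to check that Proposition \ref{prop:quotient} applies. This is the content of the next two propositions. Both statements are known, and a reader who is willing to quote them, as is done in \cite{CE}, may go directly to Theorem \ref{thm:main}.

The first is the dimension formula of \cite{ccc,mathZ,lu,costantini}. The idea of proving it with tangent spaces comes from Lu's proof in characteristic zero \cite{lu}. The argument below is arranged so that no orbit map needs to be separable.

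\begin{proposition}\label{prop:dimension}
If $\OO$ is a spherical class, then $\dim\OO=d(w_\OO)$.
\end{proposition}
\pf Up to a central translation, $\OO$ is the image of a spherical class in the simply connected cover of $[G,G]$, with the same dimension and the same element $w=w_\OO$. So we may assume that $G$ is semisimple and simply connected. Let $Y=\OO\cap\w P$. By Lemma \ref{lem:shape}, any $x\in Y$ is of the form $\w tn$ with $t\in T$ and $n\in N$. We first show that $(T^w)^\circ$ centralizes $x$.

The sets $U\w t'AU=N\w t'AU$, for $t'A\in T/A$, partition $BwB$ into closed subsets which are stable under conjugation by $B$. One of them contains the dense $B$-orbit of $\OO$, hence all of $\OO\cap BwB$. It must be the one containing $x$. Therefore
$$(\OO\cap BwB)\,x^{-1}\subset N\w AU\w^{-1}=NA(U\cap L)N^-\subset UAU^- .$$
So $g\mapsto gxg^{-1}x^{-1}$ maps a neighbourhood of $1$ in $G$ into $UAU^-$. Differentiating at $1$, we find that $x$ belongs to
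$$K=\{g\in G\mid(1-\Ad g)\Lie G\subset{\mathfrak v}\},\qquad
{\mathfrak v}=\Lie U\oplus\Lie A\oplus\Lie U^- .$$
Now $K$ is a closed subgroup, being the pointwise stabilizer of ${\mathfrak v}^\perp\subset(\Lie G)^*$. It contains $T$, and it contains $\w$ because $(1-w)\Lie T\subset\Lie A$. Hence $n\in K\cap N$. This closed subgroup of $U$ is normalized by $T$, so it is generated by the root subgroups it contains \cite[14.4]{borel}.

Let $X_\beta\subset K\cap N$. We claim that $w\beta=-\beta$. The space $[\Lie X_\beta,\Lie X_{-\beta}]$ lies in ${\mathfrak v}\cap\Lie T=\Lie A$, on which $w$ acts by $-1$. It is spanned by $\beta^\vee\otimes1\in{\mathbb Z}\Phi^\vee\otimes k=\Lie T$. Hence
$$\nu=\beta^\vee+w\beta^\vee\in p\,{\mathbb Z}\Phi^\vee .$$
If $p=0$ the claim follows. Otherwise, in the irreducible component of $\Phi^\vee$ containing $\beta^\vee$, let the shortest coroots have squared length $1$ and the longest ones squared length $r\in\{1,2,3\}$. Squared lengths are then integers on the coroot lattice of this component. We have $p>r$ because $p$ is good, and $w\beta\neq\beta$ because $X_\beta\subset N$. So $|\nu|<2\sqrt r\leq r+1\leq p$, which gives $\nu=0$ and proves the claim. A root with $w\beta=-\beta$ is trivial on $(T^w)^\circ$. Thus $(T^w)^\circ$ centralizes $n$, and hence $x$.

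The group $L$ acts on $Y$ by conjugation. The kernel of this action is normal in $L$, and for $\alpha\in\Phi_\Pi$ it contains $\alpha^\vee(k^*)\subset(T^w)^\circ$. So it contains $[\alpha^\vee(k^*),X_\alpha]=X_\alpha$. As $B=NA\,(T^w)^\circ(U\cap L)$, we get $B\cdot x=NA\cdot x$ for all $x\in Y$. The dense $B$-orbit lies in $BwB$ and so meets $Y$, whence $\dim\OO\leq d(w)$. Lemma \ref{lem:orbit} gives the opposite inequality.\epf

The second statement is contained in \cite[Section 5]{MRL}, where the preservation of sphericity in characteristic zero is credited to Arzhantsev. We prove it by the usual technique of extending $B$-eigenfunctions, which rests on two classical facts.
\begin{itemize}
\item[(a)] An irreducible $B$-variety whose $B$-invariant rational functions are all constant has a dense $B$-orbit \cite{rosenlicht}.
\item[(b)] If $Z\subset G$ is closed and $G$-stable, then every $B$-eigenvector in $k[Z]$ has a power which extends to a $B$-eigenvector in $k[G]$.
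\end{itemize}
For (b), recall that by Haboush's theorem an invariant in a quotient of a commutative rational $G$-algebra has a power which lifts to an invariant \cite[Appendix to Chapter 1]{GIT}. One applies this to $k[Z]^U=(k[Z]\otimes k[G/U])^G$ and takes a $T$-weight component of the lift.

\begin{proposition}\label{prop:constant}
If a sheet $S$ contains a spherical class, then every class $\OO\subset S$ is spherical and satisfies $w_\OO=w_S$.
\end{proposition}
\pf Suppose first that $\OO\subset S$ is spherical. Write $w_S=w_0w_\Pi$ and $w_\OO=w_0w_{\Pi'}$ as in Lemma \ref{lem:shape}. From $w_\OO\leq w_S$ we get $w_\Pi\leq w_{\Pi'}$, so $\Pi\subset\Pi'$. Since $w_S$ fixes $\Pi$ pointwise, its $(-1)$-eigenspace in ${\mathbb R}\Phi$ is $\Pi^\perp\cap\ker(1+w_0)$, and similarly for $w_\OO$. Hence $\rk(1-w_\OO)\leq\rk(1-w_S)$. All classes in $S$ have the same dimension, so Lemmas \ref{lem:shape} and \ref{lem:orbit} and Proposition \ref{prop:dimension} give
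$$d(w_S)\leq\dim\OO=d(w_\OO).$$
It follows that $\ell(w_S)\leq\ell(w_\OO)$, so $w_\OO=w_S$. In particular $S\subset G_{(d(w_S))}$, and by the same two lemmas the class of every point of $S\cap Bw_SB$ is spherical.

Now let $\OO\subset S$ be arbitrary and let $f\neq0$ be a $B$-invariant rational function on $\OO$. By the Lie--Kolchin theorem the ideal of denominators of $f$ contains a $B$-eigenvector. So $f=f_1/f_2$, where $f_1,f_2\in k[\overline\OO]$ are $B$-eigenvectors of the same weight. By (b) there is $e\geq1$ such that $f_1^e$ and $f_2^e$ extend to $B$-eigenvectors $F_1,F_2\in k[G]$, again of equal weight. Their restrictions to a spherical class are linearly dependent, so
$$F_1(g\cdot x)F_2(x)=F_2(g\cdot x)F_1(x)$$
for all $g\in G$ and $x\in S\cap Bw_SB$. By density this holds for all $x\in S$. Hence $f^e$ is constant on $\OO$, and so is $f$. By (a) the class $\OO$ is spherical, and the first paragraph applies to it.\epf

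We arrive at the theorem of Carnovale and Esposito \cite[Theorem 3.8]{CE}.

\begin{theorem}\label{thm:main}
Suppose that a sheet or a stratum $S$ contains a spherical class. Let $B\supset T$ be any Borel subgroup and let $\w$ be any representative of $w=w_S$. Then $S\cap\SL_w$ is closed in $G$, and reduced if $p\neq2$. The geometric quotient $S/G$ exists, and the inclusion of $S\cap\SL_w$ in $S$ induces an isomorphism
$$(S\cap\SL_w)/\Gamma_w\simeq S/G .$$
\end{theorem}
\pf Every class $\OO\subset S$ is spherical with $w_\OO=w$, by Proposition \ref{prop:constant} for a sheet and by Section \ref{sec:notation} for a stratum. By Proposition \ref{prop:dimension} we have $S\subset G_{(d(w))}$. Being a union of irreducible components of $G_{(d(w))}$, the set $S$ is closed there. Now apply Proposition \ref{prop:quotient}.\epf

The version in terms of Sevostyanov's slice \cite[Theorem 3.7]{CE} is a special case. Let $w$ be any $W$-conjugate of $w_S$. To form this slice one chooses positive roots so that $w$ makes negative each positive root which it does not fix. The slice is then $\Sigma_w=\w L^{\w}U^w$, for a certain representative $\w$. Here $L\supset T$ is the Levi subgroup whose roots are those fixed by $w$, and $L^{\w}$ is the centralizer scheme of $\w$ in $L$.

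\begin{corollary}
For $S$ as in Theorem \ref{thm:main} and $w$ as above, $S\cap\Sigma_w=S\cap\SL_w$ and $S/G\simeq(S\cap\Sigma_w)/\Gamma_w$.
\end{corollary}
\pf Take for $B$ the Borel subgroup given by the chosen positive roots. This replaces $w_S$ by a conjugate. Conjugate elements of $W$ fix the same number of roots, so $w$ has maximal length in its class. By \cite[Corollary 2.11]{clt}, each $w_\OO$ is the only element of maximal length in its class. Hence $w=w_S$, $L=L_\Pi$ and $\Sigma_w\subset\w P$. We saw in the proof of Proposition \ref{prop:quotient} that $S\cap\w P$ is a subscheme of $\w TU^w$. Since $T\cap L^{\w}=T^w$, the two intersections coincide.\epf

\begin{remark}\label{rem:two}{\rm
For $p=2$ the theorem becomes false if $S\cap\SL_w$ and $\Gamma_w$ are given their reduced structures. Let $G$ be the quotient of $SL_2\times SL_2$ by the diagonal subgroup scheme $\mu_2$. The prime $2$ is good for $G$. The open sheet $S=G_{(4)}$ has $w=w_0$ and $d(w)=4$, so by Lemma \ref{lem:orbit} it contains $\w U$ and it contains spherical classes. The reduced groups underlying $T^w$ and $\Gamma_w$ are trivial, so the reduced statement would give $S/G\simeq\w U\simeq{\mathbb A}^2$. However, $G\setminus S$ has codimension $3$. Hence $k[S]^G=k[G]^G=k[a^2,ab,b^2]$, where $a$ and $b$ are the traces on the two factors, and this is not a polynomial ring.}
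\end{remark}

\begin{remark}{\rm
For $p\neq2$ the proof of Proposition \ref{prop:quotient} shows that $N\times A\times(S\cap\SL_w)\to S\cap\Omega$ is \'etale and surjective. This recovers the equivalence between smoothness of $S$ and of $S\cap\SL_w$, which is the starting point of \cite[Section 4]{CE}.}
\end{remark}

\end{document}
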